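\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FI}{\mathrm{FI}}

\begin{document}
\title[Radford's $S^4$ formula and higher integrals]
{Radford's $S^4$ formula and the uniqueness of higher integrals}
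\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrals in and on a Hopf algebra $H$ are the degree zero terms of
the sequences $\Ext^i_H(k,H)$ and $\Ext^i_{\mathcal M^H}(H,k)$. For $H$
of countable dimension, we show that Radford's formula for the fourth
power of the antipode holds as soon as some term is one dimensional, or
the first nonzero term of one sequence is finite dimensional. The
second condition forces $H$ to be Artin--Schelter Gorenstein or
co-Gorenstein. Examples show that neither an infinite dimensional first
term nor a finite dimensional later term suffices. A one dimensional
term of the second sequence gives the formula for arbitrary $H$. We
also obtain new cases of the Brown--Goodearl conjecture.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

If $H$ is a finite dimensional Hopf algebra over a field $k$, with
antipode $S$, then there are a grouplike $g\in H$ and a character
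$\alpha$ of $H$ such that
\begin{equation}\label{rsf}
S^4(h)=g(\alpha\rh h\lh\alpha^{-1})g^{-1}\qquad(h\in H).
\end{equation}
This is Radford's theorem \cite{rad}, preceded in the unimodular case by
work of Larson \cite{lar}. For any Hopf algebra, we call $(g,\alpha)$ a
\emph{Radford pair} if it satisfies \eqref{rsf}. The existence of such a
pair implies that $S$ is bijective.

Beattie, Bulacu and Torrecillas \cite[Theorem 2.8]{bbt} found a Radford
pair for every co-Frobenius Hopf algebra. There are versions for
multiplier Hopf algebras with integrals \cite{dvw} and for finite and
Frobenius tensor categories \cite{eno,ss}. In another direction, Brown
and Zhang \cite{bz} used the homological integral of \cite{lwz} to prove
\eqref{rsf} for noetherian Artin--Schelter (AS) Gorenstein Hopf
algebras, with an unspecified unit in place of $g$. The strongest
results of this kind known to us are due to Wu and Zhu \cite{wuzhu}.
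They obtain a Radford pair when $H$ is left AS-Gorenstein of dimension
$d$, provided that $k$ is of type $\FP_d$ or the coradical is
coreflexive. They also obtain one when $H$ is right AS-co-Gorenstein
with coreflexive coradical.

The Gorenstein hypotheses prescribe an entire sequence of Ext groups and
a homological dimension. In the classical theory, by contrast, one
assumes only that an integral exists, and its uniqueness is a theorem
\cite{sul}. We prove a uniqueness theorem in every degree: under mild
finiteness assumptions, if the first nonzero Ext group is finite
dimensional, then it is one dimensional, all the others vanish, and the
homological dimension is finite. For noetherian $H$, a single nonzero
finite dimensional submodule of that group is enough. The model for this
result is a theorem of Farrell on group algebras \cite{far}.

We begin with the case of a one dimensional Ext group, where we remove
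coreflexivity from the comodule theorem of Wu and Zhu. Section 2
contains the uniqueness theorems, the main result
(Theorem~\ref{main}), and examples showing that its conditions on
dimensions are sharp. Section 3 treats noetherian Hopf algebras. We do
not prove \eqref{rsf} for all of them. We do prove it, together with the
AS-Gorenstein property, for those that are fully bounded or are finite
over a noetherian AS-regular algebra.

\subsection{Preliminaries: Spaces of Higher Integrals}

The field $k$ is arbitrary, and $S$ is not assumed bijective. We write
$\Delta(h)=h_1\ot h_2$, and $u\rh h=h_1u(h_2)$, $h\lh u=u(h_1)h_2$ for
$u\in H^*$. Our general reference is \cite{mo}. Countable includes
finite, so every affine Hopf algebra has countable dimension. The spaces
of \emph{higher integrals} are
\[
D^i=\Ext^i_H(k,H),\qquad I^i=\Ext^i_{\mathcal M^H}(H,k),
\]
computed in left modules and in right comodules, respectively. Thus
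$D^0$ consists of the left integrals in $H$, and $I^0$ of the right
integrals in $H^*$. Right multiplication makes $D^i$ a right $H$-module.
The operation $(u*f)(x)=u(x_1)f(x_2)$ on colinear maps out of $H$ makes
$I^i$ a left $H^*$-module.

Since $H^{\rm op,cop}$ is a Hopf algebra with antipode $S$, every
statement has a \emph{mirror image}, about right modules or left
comodules. Let $\widetilde D^i$ and $\widetilde I^i$ denote the mirror
images of $D^i$ and $I^i$. If $S$ is bijective, it is an isomorphism
$H\to H^{\rm op,cop}$, and the two sides are interchangeable.

We call $H$ \emph{AS-Gorenstein} of dimension $d$ if it has injective
dimension $d$ on each side, and $D^i,\widetilde D^i$ are one dimensional
for $i=d$ and zero otherwise. Following \cite{wuzhu}, $H$ is
\emph{AS-co-Gorenstein} of dimension $d$ if $I^i,\widetilde I^i$ behave
in the same way and $\Ext^i(H,N)=0$ for $i>d$ and all left or right
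comodules $N$.

The left module $k$ is \emph{of type $\FP_d$} if it has a free
resolution that is finitely generated in degrees at most $d$. We say
that the right comodule $k$ is \emph{of type $\FI_d$} if $\Ext^i(T,k)$
is finite dimensional for all simple comodules $T$ and all $i\le d$.

Given a free resolution $P$ of the module $k$, with chosen bases, a
\emph{finite subcomplex} is a subcomplex generated as a module by
finitely many basis elements. The finite subcomplexes form a directed
family with union $P$. We write $L^\vee=\Hom_H(L,H)$.

The dimension count in the next lemma is familiar from \cite{bg,wz}. It
is the surjectivity that will give uniqueness.

\begin{lemma}\label{split}
\begin{itemize}
\item[i)] Let $V\subseteq M$ and $N$ be left modules, with $V$ finite
dimensional, and let $F$ be free. Then
$\Ext^i(N\ot V,F)\cong\Ext^i(N,F)^{\dim V}$, and the map
$\Ext^i(N\ot M,F)\to\Ext^i(N\ot V,F)$ is onto.
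\item[ii)] Let $K\to W$ be a surjection of right comodules, with $W$
finite dimensional, and let $N$ be a right comodule. Then
$\Ext^i(H,W\ot N)\cong\Ext^i(H,N)^{\dim W}$, and the map
$\Ext^i(H,K\ot N)\to\Ext^i(H,W\ot N)$ is onto.
\end{itemize}
\end{lemma}

\begin{proof}
i) The diagonal module $H\ot M$ is free, by means of
$h\ot m\mapsto h_1\ot S(h_2)m$. Hence
$\Ext^i(N\ot M,F)\cong\Ext^i(N,\Hom_k(M,F))$, naturally in $M$, where
$(hf)(m)=h_1f(S(h_2)m)$. Now
$\Hom_k(V,F)\cong F\ot V^*\cong F^{\dim V}$ is free, so the surjection
$\Hom_k(M,F)\to\Hom_k(V,F)$ splits.

ii) We may replace $K$ by a finite dimensional subcomodule mapping onto
$W$. Give $W^*$ the coaction defined using $S$. The exact functor
$W^*\ot-$ is left adjoint to the exact functor $W\ot-$, so
$\Ext^i(H,W\ot N)\cong\Ext^i(W^*\ot H,N)$, naturally in $W$. The
comodule $W^*\ot H\cong H^{\dim W}$ is injective, so its embedding in
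$K^*\ot H$ splits.
\end{proof}

The following is a linear form of an observation of Gray \cite{gray}.

\begin{lemma}\label{tower}
Let $C=\varprojlim C_n$, where $(C_n)$ is a tower of surjections of
complexes of vector spaces of countable dimension. Suppose that $H^i(C)$
is finite dimensional. Then the tower $H^{i-1}(C_n)$ is Mittag-Leffler
and $H^i(C)=\varprojlim H^i(C_n)$. In particular, $H^i(C)\to H^i(C_n)$
is injective for large $n$.
\end{lemma}

\begin{proof}
Put $A_n=H^{i-1}(C_n)$. The Milnor sequence
\[
0\to{\varprojlim}^1A_n\to H^i(C)\to\varprojlim H^i(C_n)\to0
\]
shows that ${\varprojlim}^1A_n$ is finite dimensional. Fix $m$, and let
$B_n$ be the image of $A_n$ in $A_m$. Then ${\varprojlim}^1A_n$ maps
onto ${\varprojlim}^1B_n=\coker(A_m\to\varprojlim A_m/B_n)$. If the
chain $(B_n)$ did not stabilize, $\varprojlim A_m/B_n$ would have
uncountable dimension, and so would this cokernel. Thus $(A_n)$ is
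Mittag-Leffler, and ${\varprojlim}^1A_n=0$.
\end{proof}

\subsection{A proof of the $S^4$ formula using one higher integral}

We will find a grouplike $g$ and a character $\alpha$ with
\begin{equation}\label{key}
\alpha(h)g=\alpha(h_2)S^3(h_3)gh_1\qquad(h\in H).
\end{equation}
This gives
\[
\alpha(h_1)S^4(h_2)g=\alpha(h_2)S^4(h_4)S^3(h_3)gh_1=gh_1\alpha(h_2),
\]
and \eqref{rsf} follows on replacing $h$ by $h\lh\alpha^{-1}$.

The use of Yetter--Drinfeld resolutions to put compatible actions of $H$
and $H^*$ on these Ext groups is due to Wu and Zhu \cite{wuzhu}. We
include the short calculations. The difficulty is to show that the
resulting character of $H^*$ comes from an element of $H$. For
comodules we show that this is automatic, by an argument related to the
description of simple contramodules in \cite[Appendix A]{pos}.

\begin{proposition}\label{onec}
If $\dim I^d=1$ for some $d$, then $H$ has a Radford pair.
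\end{proposition}

\begin{proof}
A right Yetter--Drinfeld module $M$ is a right module and right
comodule with $\rho(mh)=m_0h_2\ot S(h_1)m_1h_3$. Its coaction embeds it
in the Yetter--Drinfeld module $M\ot H$, which has coaction
$\mathrm{id}\ot\Delta$ and action $(m\ot x)h=mh_2\ot S(h_1)xh_3$.
Iterating, we resolve $k$ by a complex $J$ of Yetter--Drinfeld modules
that are injective as comodules. For $f\in\Hom^H(H,J^n)$ set
\[
(h\triangleright f)(x)=f\bigl(S^3(h_3)xh_1\bigr)S(h_2).
\]
This map is colinear, because the coaction of its value at $x$ is
\[
f\bigl(S^3(h_7)x_1h_1\bigr)S(h_4)\ot S^2(h_5)S^3(h_6)x_2h_2S(h_3)
=(h\triangleright f)(x_1)\ot x_2 .
\]
Since $S$ and $S^3$ reverse products, $\triangleright$ is a left action.
It commutes with the differential $\partial$, and
\begin{equation}\label{comm}
h\triangleright(u*f)=u\bigl(S^3(h_3)\,(-)\,h_1\bigr)*(h_2\triangleright f).
\end{equation}
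So $H$ and $H^*$ act on $I^d$ by characters $\alpha$ and $\gamma$. If
$\gamma$ is evaluation at some $g\in H$, then $g$ is grouplike and
\eqref{comm} gives \eqref{key}.

Write the coradical as a direct sum $H_0=\bigoplus_jC_j$ of simple
subcoalgebras, and choose a linear complement of $H_0$ in $H$. Let
$e_j\in H^*$ agree with $\va$ on $C_j$ and vanish on the other summands
and on the complement. Each element of $H$ is killed by all but finitely
many $e_j$.

Let $f$ be a cocycle representing a generator of $I^d$, and suppose that
$\gamma(e_j)=0$ for all $j$. Then $e_j*f=\partial b_j$ for some cochains
$b_j$. The sum $\sum_je_j*b_j$ is finite at each element of $H$, so it
is a cochain. Its coboundary is $v*f$, where $v=\sum_je_j*e_j$. Hence
$\gamma(v)=0$. But $v-\va$ lies in $H_0^\perp$, the Jacobson radical of
$H^*$, so $\gamma(v)=1$, a contradiction.

Thus $\gamma(e_j)\ne0$ for some $j$. If $u(C_j)=0$, then
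$e_j*u\in H_0^\perp$, whence $\gamma(u)=0$. As $C_j$ is finite
dimensional, $\gamma$ is evaluation at an element of $C_j$.
\end{proof}

For modules, cases i) and ii) below are in essence in \cite{wuzhu}.

\begin{proposition}\label{onem}
Suppose that $\dim D^d=1$. Then $H$ has a Radford pair in each of the
following cases:
\begin{itemize}
\item[i)] the coradical $H_0$ is coreflexive, that is,
$(H_0^*)^\circ=H_0$;
\item[ii)] the map $D^d\ot U\to\Ext^d_H(k,H\ot U)$ is onto for every
trivial module $U$, as happens when $k$ is of type $\FP_d$;
\item[iii)] $H$ has countable dimension.
\end{itemize}
\end{proposition}

\begin{proof}
A left Yetter--Drinfeld module $M$ satisfies
$\rho(hm)=h_1m_{-1}S(h_3)\ot h_2m_0$. It is a quotient of the free
module $H\ot M$ with coaction
$h\ot m\mapsto h_1m_{-1}S(h_3)\ot h_2\ot m_0$. So $k$ has a free
resolution $P$ by Yetter--Drinfeld modules. For $f\in P_n^\vee$ and
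$p\in P_n$, write $y=f(p_0)$ and set
\[
(\delta f)(p)=y_2\ot S^3(y_3)S(p_{-1})y_1 .
\]
This map is $H$-linear for the action on the first tensor factor, since
\[
(\delta f)(hp)=h_3y_2\ot S^3(y_3)S^3(h_4)S^2(h_5)S(p_{-1})S(h_1)h_2y_1
=(h\ot1)(\delta f)(p).
\]
Put $f\triangleleft u=(\mathrm{id}\ot u)\delta f$. This is a right
action of $H^*$, because
\[
((f\triangleleft u)\triangleleft v)(p)
=u\bigl(S^3(y_5)S(p_{-1})y_1\bigr)\,v\bigl(S^3(y_4)S(p_{-2})y_2\bigr)\,y_3
=(f\triangleleft(u*v))(p).
\]
It commutes with the differential, and
\[
(fh)\triangleleft u
=\bigl(f\triangleleft u(S^3(h_3)\,(-)\,h_1)\bigr)h_2 .
\]
Again we get characters $\alpha$ and $\gamma$, and \eqref{key} follows
if $\gamma$ is evaluation at an element of $H$. Let $f$ represent a
generator of $D^d$.

In case i), $\gamma$ kills the radical $H_0^\perp$, so it lies in
$(H_0^*)^\circ=H_0$. In case ii), $[\delta f]=[f]\ot g$ for some
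$g\in H$, and then $\gamma(u)=u(g)$.

In case iii), $P$ is the union of a sequence of finite subcomplexes. By
Lemma~\ref{tower}, $[f]$ has nonzero restriction to one of them, say
$L$. There is a finite dimensional subspace $Y\subseteq H$ with
$(\delta f)(L_d)\subseteq H\ot Y$. If $u(Y)=0$, then $f\triangleleft u$
vanishes on $L_d$, so $\gamma(u)=0$. Hence $\gamma$ is evaluation at an
element of $Y$.
\end{proof}

\section{Radford's $S^4$ formula from the first nonzero integral}

We now prove the uniqueness of higher integrals, first for modules.
Earlier results in this direction assume information in all degrees.
For instance, \cite[Lemma 3.2]{bz} assumes that $H$ is noetherian of
finite injective dimension and that every $D^i$ and $\widetilde D^i$ is
finite dimensional; see also \cite{lem}. The last step of our proof,
which bounds a homological dimension by tensoring, is a known device;
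compare \cite{rz}.

\begin{proposition}\label{uniqm}
Suppose that $D^i=0$ for $i<d$, and let $V\neq0$ be a finite dimensional
submodule of $D^d$. Suppose that some free resolution $P$ of $k$ has a
finite subcomplex $L$ for which $V\to H^d(L^\vee)$ is injective. Then
$H$ is AS-Gorenstein of dimension $d$ and has a Radford pair.
\end{proposition}

\begin{proof}
Discarding the terms of $L$ above degree $d$, we may assume that
$L^\vee$ lies in degrees $0,\dots,d$. Put $M=H^d(L^\vee)$, so that
$V\subseteq M$. We work in the derived category $\mathsf D$ of right
$H$-modules.

Since $P^\vee$ has no cohomology below degree $d$, there is a morphism
$\phi\colon V\to P^\vee[d]$ inducing the inclusion $V\subseteq D^d$. The
composite
\begin{equation}\label{factor}
V\longrightarrow L^\vee[d]\longrightarrow M
\end{equation}
is the inclusion.

Let $U$ be a vector space and let $F=U\ot H$ be the free right module on
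$U$. For any finite subcomplex $L'$ of $P$, the complex $L'^\vee$ is
bounded, with finitely generated free terms. Therefore $\phi$ induces
\[
U\ot H_{d-i}(L')=\Hom_{\mathsf D}(L'^\vee[d],F[i])
\longrightarrow\Ext^i(V,F).
\]
These maps are compatible with inclusions of subcomplexes. Their colimit
is a map
\[
\theta^i\colon U\ot H_{d-i}(P)\longrightarrow\Ext^i(V,F),
\]
natural in $U$. By \eqref{factor}, the restriction
$\Ext^i(M,F)\to\Ext^i(V,F)$ factors through $\theta^i$. This restriction
is onto, by the mirror image of Lemma~\ref{split}\,i), so $\theta^i$ is
onto.

The only homology of $P$ is $H_0(P)=k$. Hence $\Ext^i(V,H)=0$ for
$i\ne d$, and $\dim\Ext^d(V,H)\le1$. If this last space were zero too,
there would be no nonzero morphism from $V$ to the perfect complex
$L^\vee[d]$, contrary to \eqref{factor}. Since
$\Ext^i(V,H)\cong(\widetilde D^i)^{\dim V}$, we conclude that
\[
\dim V=1,\qquad\dim\widetilde D^d=1,\qquad
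\widetilde D^i=0\quad(i\ne d).
\]

Moreover, $\Ext^d(V,F)\cong\Ext^d(k,F)$ naturally in $U$. So the
surjectivity and naturality of $\theta^d$ show that
$U\ot\widetilde D^d\to\Ext^d(k,U\ot H)$ is onto. By
Proposition~\ref{onem}\,ii), $H^{\rm op,cop}$ has a Radford pair. Thus
$S$ is bijective, $H$ has a Radford pair, and
$D^i\cong\widetilde D^i$.

Finally, let $N$ be any right module. By \eqref{factor}, the inclusion
$V\ot N\to M\ot N$ factors in $\mathsf D$ through $L^\vee[d]\ot N$. As
$S$ is bijective, this is a complex of free modules, and it lies in
degrees $-d,\dots,0$. So the surjection
$\Ext^i(M\ot N,H)\to\Ext^i(V\ot N,H)$ is zero for $i>d$. Every right
module has the form $V\ot N$, because $\dim V=1$. Hence $H$ has
injective dimension $d$ on the right, and so also on the left.
\end{proof}

For comodules we replace $(-)^\vee$ by a form of the Nakayama functor;
compare \cite{ss}. For a right comodule $J$ put
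\[
\mathcal N(J)=\varinjlim_X\Hom^H(X,J)^*,
\]
where $X$ runs over the finite dimensional subcoalgebras of $H$. The
convolution action of $X^*$ on $\Hom^H(X,J)$ makes $\mathcal N(J)$ a
left comodule. The next lemma is an instance of the
comodule--contramodule correspondence \cite{pos}.

\begin{lemma}\label{nak}
If $J$ is injective, then $\mathcal N(J)$ is injective, and $J^*$ is
naturally isomorphic to the space of left colinear maps
$H\to\mathcal N(J)$.
\end{lemma}

\begin{proof}
Send $\xi\in J^*$ to the map that takes $x\in X$ to the functional
$f\mapsto\xi(f(x))$ on $\Hom^H(X,J)$. This is natural in $J$. Passing
to direct summands, we need only consider a cofree comodule $J=U\ot H$.
Then $\Hom^H(X,J)=\Hom_k(X,U)$, so $\mathcal N(J)=H\ot U^*$ is cofree.
Our map sends $\xi$ to $x\mapsto x_1\ot\xi(-\ot x_2)$. This is the usual
bijection from $\Hom_k(H,U^*)$ to the colinear maps $H\to H\ot U^*$.
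\end{proof}

If $J^\bullet$ is an injective resolution of $k$, then
$\mathcal N(J^\bullet)$ is a chain complex of injective left comodules,
with homology
\[
\mathcal N_i=\varinjlim_X\Ext^i(X,k)^*.
\]

\begin{proposition}\label{uniqc}
Suppose that $\mathcal N_i=0$ for $i<d$, and that $\mathcal N_d$ has a
finite dimensional quotient comodule $W\ne0$. Then $H$ is
AS-co-Gorenstein of dimension $d$ and has a Radford pair.
\end{proposition}

\begin{proof}
We work with left comodules. Let $K$ be the comodule of cycles in
$\mathcal N(J^d)$. It maps onto $W$, and it has the injective resolution
\begin{equation}\label{res}
0\to K\to\mathcal N(J^d)\to\cdots\to\mathcal N(J^0)\to0 .
\end{equation}
By Lemma~\ref{nak}, $\Ext^*(H,K)$ is computed by the complex
$(J^d)^*\to\cdots\to(J^0)^*$. By the mirror image of
Lemma~\ref{split}\,ii), the maps $\Ext^i(H,K)\to\Ext^i(H,W)$ are onto.
For $i=0$ this map kills the image of $(J^{d+1})^*$, since
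$\mathcal N(J^{d+1})\to K\to W$ is zero. So for every $i\ge0$ the space
$\Ext^i(H,W)$ is a quotient of $H_{d-i}((J^\bullet)^*)$, which is $k$
for $i=d$ and zero otherwise.

If all the $\Ext^i(H,W)$ vanished, then $\Ext^*(E,W)$ would vanish for
every injective $E$. By \eqref{res} we would get $\Hom(K,W)=0$, which is
false. Since $\Ext^i(H,W)\cong(\widetilde I^i)^{\dim W}$, it follows
that $\dim W=\dim\widetilde I^d=1$ and $\widetilde I^i=0$ for $i\ne d$.
Proposition~\ref{onec} gives a Radford pair for $H^{\rm op,cop}$. Hence
$S$ is bijective, $H$ has a Radford pair, and $I^i\cong\widetilde I^i$.

For any left comodule $N$, tensoring \eqref{res} with $N$ shows that
$N\ot K$ has injective dimension at most $d$. By Lemma~\ref{split}\,ii)
again, $\Ext^i(H,N\ot W)=0$ for $i>d$. Every left comodule has the form
$N\ot W$, and $S$ transfers the conclusion to right comodules.
\end{proof}

We can now state and prove the main theorem.

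\begin{theorem}\label{main}
Let $H$ be a Hopf algebra over a field, and let $d\ge0$. In each of the
following cases $S$ is bijective, and there are a grouplike $g$ and a
character $\alpha$ such that
\[
S^4(h)=g(\alpha\rh h\lh\alpha^{-1})g^{-1}\qquad\text{for all }h\in H.
\]
\begin{itemize}
\item[i)] $\dim I^d=1$.
\item[ii)] $\dim D^d=1$, and $H$ has countable dimension, or $k$ is of
type $\FP_d$, or the coradical is coreflexive.
\item[iii)] $I^d$ is the first nonzero $I^i$, and either
\begin{itemize}
\item[a)] $H$ has countable dimension and $\dim I^d<\infty$, or
\item[b)] $k$ is of type $\FI_d$ and $I^d$ has a nonzero finite
dimensional $H^*$-submodule.
\end{itemize}
\item[iv)] $D^d$ is the first nonzero $D^i$, and either
\begin{itemize}
\item[a)] $H$ has countable dimension and $\dim D^d<\infty$, or
\item[b)] $k$ is of type $\FP_d$ and $D^d$ has a nonzero finite
dimensional $H$-submodule.
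\end{itemize}
\end{itemize}
In case {\rm iii)}, $H$ is AS-co-Gorenstein of dimension $d$. In case
{\rm iv)}, it is AS-Gorenstein of dimension $d$.
\end{theorem}

\begin{proof}
Cases i) and ii) are Propositions~\ref{onec} and \ref{onem}.

In case iv) we apply Proposition~\ref{uniqm}. Under a), take $V=D^d$ and
a free resolution with countable bases; Lemma~\ref{tower} provides $L$.
Under b), take a resolution that is finitely generated in degrees at
most $d$, and let $L$ be its part in those degrees.

For iii), there is a natural $H^*$-linear map
\[
I^i\longrightarrow\varprojlim_X\Ext^i(X,k)\subseteq\mathcal N_i^*.
\]
It suffices to show that this map is injective for $i=d$ and that
$\mathcal N_i=0$ for $i<d$. Indeed, a nonzero finite dimensional
submodule $V\subseteq\mathcal N_d^*$ yields the quotient comodule
$\mathcal N_d/V^\perp\cong V^*$, and Proposition~\ref{uniqc} applies.

Under a), write $H$ as an ascending union of finite dimensional
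subcoalgebras $X_n$, and choose $J^\bullet$ of countable dimension.
Apply Lemma~\ref{tower} to the tower $\Hom^H(X_n,J^\bullet)$ in each
degree $i\le d$. We get $I^i=\varprojlim\Ext^i(X_n,k)$ for $i\le d$. For
$i<d$ this tower is Mittag-Leffler with limit zero. So each of its terms
receives the zero map from a later term, and $\mathcal N_i=0$.

Under b), take the minimal injective resolution. For $i\le d$ and $T$
simple, $\Hom^H(T,J^i)=\Ext^i(T,k)$ is finite dimensional, and therefore
so is each $\Hom^H(X,J^i)$. The natural injection
$\Hom^H(H,J^i)\to\mathcal N(J^i)^*$ is thus bijective for $i\le d$.
Hence $I^i=\mathcal N_i^*$ for $i\le d$.
\end{proof}

\begin{remark}
For $d=0$, case i) is \cite[Theorem 2.8]{bbt}, by the uniqueness of
integrals \cite{sul}. The pair constructed in Proposition~\ref{onec} is
then given by
\[
x_1\Lambda(x_2)=\Lambda(x)g,\qquad
\Lambda(S^3(h_2)xh_1)=\alpha(h)\Lambda(x),
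\]
for a nonzero right integral $\Lambda$. Cases i) and ii) also contain
the theorems of \cite{wuzhu} quoted in the introduction. Coreflexivity
is a real restriction there: it fails over a finite field whenever $H$
has infinitely many grouplikes. We do not know whether the side
conditions in ii) can be dropped altogether.

A one dimensional space of higher integrals does not imply the
Gorenstein property. By Davis's formula \cite{dav}, the group algebra of
a right-angled Coxeter group whose nerve is a $2$-torus has
$\dim D^3=1$ and $\dim D^2=\infty$.
\end{remark}

Two stronger statements suggest themselves. One might ask only that some
higher integral be nonzero, as in degree zero. Failing that, one might
ask for a nonzero finite dimensional space in an arbitrary degree. Both
statements are false, even for affine pointed Hopf algebras over
$\mathbb C$.

\begin{example}\label{free}
Let $k=\mathbb C$ and let $q$ be a primitive cube root of unity. Let
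$\Gamma$ be the Heisenberg group of order $27$. Its centre
$\langle c\rangle$ is also its commutator subgroup. Take finite
dimensional $\Gamma$-modules $X\ne0$, $Y\ne0$ and $Z$, on which $c$ acts
by $q$, $q$ and $1$. Placing them in degrees $c$, $c^{-1}$ and $1$ makes
$V=X\oplus Y\oplus Z$ a Yetter--Drinfeld module over $k\Gamma$.

Let $B$ be a quotient braided Hopf algebra of $T(V)$ by homogeneous
relations of degree at least $2$, and let $H=B\#k\Gamma$. Then
\emph{$H$ has no Radford pair}. Indeed, for $x\in X$ and $y\in Y$,
\[
\Delta x=x\ot1+c\ot x,\quad\Delta y=y\ot1+c^{-1}\ot y,\quad
S^4x=q^{-2}x,\quad S^4y=q^2y.
\]
Every character $\alpha$ has $\alpha(c)=1$ and vanishes on $X\oplus Y$.
So $h\mapsto\alpha\rh h\lh\alpha^{-1}$ fixes $X\oplus Y$ and $\Gamma$
pointwise. In a Radford pair, $g\in\Gamma$ would therefore be central.
Conjugation by $g$ would then act on $X\oplus Y$ by a single scalar,
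whereas $q^{-2}\neq q^2$.

Since $\Gamma$ is finite, $D^i\cong\Ext^i_B(k,B)$. In particular, for
$B=T(V)$ we have $D^i=0$ for $i\ne1$, and
$D^1\cong\coker(B\to V^*\ot B)$ is infinite dimensional. \qed
\end{example}

\begin{example}\label{nine}
We choose $V$ and $B$ in Example~\ref{free} so that $\dim D^3=9$.

Put $G=\Gamma/\langle c\rangle$, a group of order $9$. Let $X$, $Y$, $Z$
be direct sums of $20$, $359$, $20$ copies of the modules induced from
the appropriate characters of $\langle c\rangle$. They have bases
$\mathsf X,\mathsf Y,\mathsf Z$ that $G$ permutes freely up to scalars,
with $20$, $359$, $20$ orbits. We suppress these scalars when describing
monomials.

Fix $x_0\in\mathsf X$ and $z_0\in\mathsf Z$. As
$|\mathsf X|+|\mathsf Z|-1=359$, we can label a set of orbit
representatives in $\mathsf Y$ as $y_x$ $(x\in\mathsf X)$ and $y_z$
$(z\in\mathsf Z)$, with the single coincidence $y_{x_0}=y_{z_0}=y_0$.
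The set $(\mathsf X\setminus Gx_0)\times(\mathsf Z\setminus Gz_0)$ has
$9\cdot19^2\geq|\mathsf Y|$ orbits. Choose pairs $(x_y,z_y)$ in it, for
$y\in\mathsf Y$, lying in distinct orbits. Put
\[
w=\sum_{z\in\mathsf Z}x_0\ot y_z\ot z
+\sum_{x\in\mathsf X\setminus\{x_0\}}x\ot y_x\ot z_0
+\sum_{y\in\mathsf Y}x_y\ot y\ot z_y .
\]
Let $W$ be the $\Gamma$-module spanned by the nine translates $sw$,
$s\in G$. For a basis vector $v$ of $V$, let $\partial_v(sw)$ be the
coefficient of $v$ in $sw$. It lies in $Y\ot Z$, $X\ot Z$ or $X\ot Y$.

The braided commutators $xy-qyx$, $xz-zx$ and $yz-zy$ are primitive in
$T(V)$, since the double braiding between any two of $X,Y,Z$ is trivial.
Let $R\subseteq V\ot V$ be spanned by the elements obtained by applying
these commutators to the $\partial_v(sw)$. Then $B=T(V)/(R)$ is a
braided Hopf algebra.

Give weight $2$ to the letters in $Gx_0\cup Gz_0$, weight $1$ to those
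in $Gy_0$, and weight $0$ to the rest. Order words by length, then by
weight, then lexicographically with $\mathsf X>\mathsf Y>\mathsf Z$. The
relation obtained from $\partial_zw$ has leading word $x_0y_z$, and the
one from $\partial_xw$ has leading word $y_xz_0$. The translated
relations have the translated leading words, and these are all distinct.
The relation obtained from $\partial_{sy}(sw)$ contains the word
$s(x_yz_y)$, which occurs in no other relation. Thus the relations are
linearly independent, so that $\dim W=9$ and $R\cong V^*\ot W$.

The remaining leading words of $R$ lie in $\mathsf X\mathsf Z$. There
are therefore exactly nine words of length $3$ all of whose subwords of
length $2$ are leading, namely the $s(x_0y_0z_0)$. There is no such word
of length $4$. It follows that $K_3=(R\ot V)\cap(V\ot R)$ has dimension
at most $9$, and that equality makes $B$ a PBW algebra
\cite[Chapter 4]{pp}. Equality does hold, because
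\[
x\ot y\ot z\longmapsto xyz-xzy-q\,yxz+q\,yzx+zxy-q\,zyx
\]
embeds $W$ in $K_3$. So $B$ is Koszul \cite[Chapter 4]{pp}, with
resolution
\[
0\to B\ot K_3\to B\ot R\to B\ot V\to B\to k\to0 .
\]
Contraction with the first letter is a bijection $V^*\ot K_3\to R$.
Hence the last map in the dual complex, $R^*\ot B\to K_3^*\ot B$, has
image $K_3^*\ot VB$. Consequently $D^3\cong K_3^*$ has dimension $9$,
although $H$ has no Radford pair. \qed
\end{example}

\begin{remark}
The graded duals $H^\sharp=\bigoplus H_n^*$ of these two examples show
the same for the spaces $I^i$. The resolutions above consist of finitely
generated graded projective $H$-modules. Their graded duals are
injective resolutions of $k$ over $H^\sharp$, whose antipode is
bijective. This gives $I^i(H^\sharp)\cong\prod_nD^i(H)_n$. In a Radford
pair for $H^\sharp$, the grouplike has degree zero. On comparing terms
of top degree, we could replace the character by its degree zero part,
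an element of $\Gamma$. Transposition would then give a Radford pair for
$H$.
\end{remark}

\section{Integrals and noetherian Hopf algebras}

Brown and Goodearl \cite{bg} asked whether noetherian Hopf algebras are
AS-Gorenstein; the question is surveyed in \cite{brown}. By
\cite{wuzhu}, a positive answer would give \eqref{rsf} for every
noetherian Hopf algebra. The Brown--Zhang form of the formula was
expected in that generality in \cite{lowy}, and Sciandra \cite{sci} has
proved one of its consequences, the bijectivity of $S$. We do not settle
the general question. However, $k$ is of type $\FP_d$ for all $d$ when
$H$ is left noetherian, so Theorem~\ref{main}\,iv) reduces it to a
statement about one Ext group.

\begin{corollary}\label{crit}
For a left noetherian Hopf algebra $H$, the following are equivalent.
\begin{itemize}
\item[i)] $H$ is AS-Gorenstein.
\item[ii)] Some $D^i$ is nonzero, and the first such has a nonzero
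finite dimensional submodule.
\end{itemize}
When they hold, $H$ has a Radford pair.
\end{corollary}

Our first application involves an auxiliary algebra, which need not be
related to the coproduct of $H$. Here noetherian means left and right
noetherian.

\begin{theorem}\label{finite}
Let $A$ be a noetherian algebra, and let $A\to H$ be an algebra map
making the Hopf algebra $H$ finitely generated on each side. Suppose
that the left $A$-module $k$ has finite projective dimension, and that
each $\Ext^i_A(k,A)$ is finite dimensional. Then $H$ is AS-Gorenstein
and has a Radford pair.
\end{theorem}

\begin{proof}
Clearly $H$ is noetherian. The perfect complex $\omega=\RHom_A(k,A)$ has
finite dimensional cohomology. Since $H$ is a finitely generated left
$A$-module, each cohomology group of
$\RHom_A(k,H)=\omega\ot_A^{\mathbf L}H$ is finite dimensional. They are
not all zero, because
\[
(\omega\ot_A^{\mathbf L}H)\ot_H^{\mathbf L}k=\RHom_A(k,k)\ne0 .
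\]
The $H$-modules $T_j=\Tor_j^A(H,k)$ are finite dimensional, since $H$ is
a finitely generated right $A$-module. Also $T_0\neq0$. By
Lemma~\ref{split}\,i), the change of rings spectral sequence reads
\[
E_2^{ij}=\Ext^i_H(T_j,H)\cong(D^i)^{\dim T_j}
\ \Longrightarrow\ \Ext_A^{i+j}(k,H).
\]
So some $D^i$ is nonzero. If $D^d$ is the first, then
$(D^d)^{\dim T_0}\cong\Ext^d_A(k,H)$ is finite dimensional. Now apply
Corollary~\ref{crit}.
\end{proof}

By Lemma~\ref{split}\,i), one may take for $A$ any noetherian AS-regular
Hopf algebra, meaning an AS-Gorenstein one of finite global dimension.

\begin{corollary}
Every quotient Hopf algebra of a noetherian AS-regular Hopf algebra is
AS-Gorenstein and has a Radford pair.
\end{corollary}

This was known for quotients of quantized function algebras, and under a
filtration hypothesis; see \cite[\S3.2]{brown}.

We turn to fully bounded noetherian (FBN) Hopf algebras, which include
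the noetherian PI ones. In the PI case the next theorem follows from the
work of Wu and Zhang \cite{wz} and the affineness theorem of
\cite{htwz}. Our proof uses neither a polynomial identity nor
affineness. It uses the following facts about an FBN ring $H$.
\begin{itemize}
\item[(F1)] A finitely generated torsion module over a prime factor ring
of $H$ is unfaithful over that ring \cite[Chapter 9]{gw}.
\item[(F2)] If $M$ is a finitely generated essential extension of a
critical right module $U$, then
$\Kdim(H/\operatorname{ann}M)=\Kdim U$ \cite{jat}.
\item[(F3)] A bimodule that is finitely generated on both sides has a
finite series of sub-bimodules in which each factor is a torsionfree
module, on each side, over a prime factor ring of $H$
\cite[Chapter 8]{gw}.
\end{itemize}

\begin{theorem}\label{fbn}
Every FBN Hopf algebra is AS-Gorenstein and has a Radford pair.
\end{theorem}

\begin{proof}
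We show that every $D^i$ is finite dimensional and that some $D^i$ is
nonzero. Let $V$ be a finite dimensional left module. Resolving $V$ by
finitely generated projectives gives
\begin{equation}\label{dual}
\Hom_H(\Ext^i_H(V,B),E)\cong\Tor_i^H(\Hom_H(B,E),V)
\end{equation}
for every bimodule $B$ and injective right module $E$.

\emph{Step 1.} Let $H/\mathfrak p$ be an infinite dimensional prime
factor ring, with Goldie quotient ring $Q$. The left
$H/\mathfrak p$-modules $\Tor^H_i(H/\mathfrak p,V)$ are finite
dimensional, hence unfaithful, hence torsion. So $\Tor^H_*(Q,V)=0$.
Consequently $\Tor_*^H(Y,V)=0$ for right $Q$-modules $Y$, and
$\Ext^*_H(V,Y)=0$ for left $Q$-modules $Y$. The same holds with the
sides exchanged.

\emph{Step 2.} Suppose that the finitely generated right module $D^i$ is
infinite dimensional. Then it has an infinite dimensional critical
subquotient $U$, say of Krull dimension $\kappa$. Let $E$ be the
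injective hull of $U$. Every nonzero submodule of $E$ meets $U$, so it
is infinite dimensional and cannot have Krull dimension less than
$\kappa$.

We have $\Hom_H(D^i,E)\ne0$, so $\Tor_i^H(E,k)\neq0$ by \eqref{dual}. By
(F2), $E$ is the directed union of the modules $\Hom_H(H/\mathfrak a,E)$
over the ideals $\mathfrak a$ with $\Kdim H/\mathfrak a\le\kappa$. So
\eqref{dual} gives a nonzero map $\Ext^i_H(k,H/\mathfrak a)\to E$ for
one such $\mathfrak a$. By (F3), there is then a nonzero map
\[
\Ext^i_H(k,B)\longrightarrow E,
\]
where $B$ is a subquotient bimodule of $H/\mathfrak a$, torsionfree over
prime rings $H/\mathfrak p_1$ on the left and $H/\mathfrak p_2$ on the
right. Let $Q_1,Q_2$ be their quotient rings.

If $H/\mathfrak p_1$ were finite dimensional, then $B$ and
$\Ext^i_H(k,B)$ would be too, which is impossible. Regular elements of
$H/\mathfrak p_1$ act injectively, and so bijectively, on the right
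$Q_2$-module $B\ot_{H/\mathfrak p_2}Q_2$ of finite length. This module
is therefore a left $Q_1$-module. By Step 1,
\[
\Ext^i_H(k,B)\ot_{H/\mathfrak p_2}Q_2
=\Ext^i_H(k,B\ot_{H/\mathfrak p_2}Q_2)=0 .
\]
Thus $\Ext^i_H(k,B)$ is a finitely generated torsion
$H/\mathfrak p_2$-module. Its Krull dimension is less than
$\Kdim H/\mathfrak p_2\le\kappa$, again a contradiction. So every $D^i$
is finite dimensional.

\emph{Step 3.} Now let $E$ be the injective hull of the right module
$k$. By (F2), its finitely generated submodules have finite length, and
every simple module is a module over a simple artinian factor ring. If
$T$ is an infinite dimensional simple right module and $M$ is finite
dimensional, Step 1 gives $\Ext^1_H(T,M)=\Tor_1^H(T,M^*)^*=0$. Since $k$
is essential in $E$, it follows that $E$ is a union of finite
dimensional submodules.

Suppose that all the $D^i$ vanish. By Lemma~\ref{split}\,i) and
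\eqref{dual}, $\Tor^H_*(E,V)=0$ for every finite dimensional $V$. On the
other hand, $\Tor_0^H(E,H)\ne0$. Choose an ideal $\mathfrak p$ maximal
among those for which some left $H/\mathfrak p$-module $M$ has
$\Tor_*^H(E,M)\ne0$.

The ideal $\mathfrak p$ is prime: if
$\mathfrak a\mathfrak b\subseteq\mathfrak p$ for strictly larger ideals
$\mathfrak a,\mathfrak b$, then $\mathfrak bM$ and $M/\mathfrak bM$
would both have vanishing Tor. Also $H/\mathfrak p$ is infinite
dimensional, since otherwise $M$ would be a union of finite dimensional
modules.

Let $Q$ be the quotient ring of $H/\mathfrak p$. The kernel and cokernel
of $M\to Q\ot_HM$ are torsion. By (F1) and the maximality of
$\mathfrak p$, the functors $\Tor^H_*(E,-)$ vanish on both. They vanish
on $Q\ot_HM$ by Step 1, because $E$ is a union of finite dimensional
modules. Hence $\Tor^H_*(E,M)=0$, a contradiction. So some $D^i$ is
nonzero, and Corollary~\ref{crit} completes the proof.
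\end{proof}

\end{document}
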